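\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={(\roman*)},font=\upshape}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand\diam{\mathrm{diam}}
\newcommand\sd{\mkern1.5mu{:}\mkern1.5mu}
\newcommand\nc{\Xi}
\newcommand\nongen{\overline{\Gamma}(G)}
\newcommand\ev{\mathcal{E}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PSU{\mathrm{PSU}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SU{\mathrm{SU}}
\newcommand\GU{\mathrm{GU}}
\newcommand\SO{\mathrm{SO}}
\newcommand\case[1]{\medskip\noindent\textbf{Case (#1)}:}

\title[Sharp bounds for the non-commuting, non-generating graph]{Sharp diameter bounds for the non-commuting,\\ non-generating graphs of finite simple groups}
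\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20E32; Secondary: 20D60, 05C25}

\begin{document}

\begin{abstract}
Let $G$ be a non-abelian finite simple group, and let $\nc(G)$ be the graph on $G\setminus\{1\}$ in which two elements are joined when they generate a non-abelian proper subgroup. Freedman proved that $\nc(G)$ has diameter at most $5$. We lower this bound to $4$ for every $G$ other than the monster, and to $3$ if we also exclude the baby monster and the unitary groups of odd prime dimension. Both bounds are attained by infinitely many groups. We also obtain infinitely many simple groups whose non-generating graph has diameter $4$ and whose intersection graph has diameter $5$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{non-commuting, non-generating graph} $\nc(G)$ of a group $G$ has the non-central elements of $G$ as its vertices, with $x$ joined to $y$ when $[x,y]\ne1$ and $\langle x,y\rangle\ne G$. It measures the gap between two consecutive members of Cameron's hierarchy \cite{cameron} of graphs on groups, namely the commuting graph and the non-generating graph. Its diameter was studied for nilpotent groups by Cameron, Freedman and Roney-Dougal \cite{nilp}, and for groups with $G/Z(G)$ not simple by Freedman \cite{nonsimple}.

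For a non-abelian finite simple group $G$, Freedman \cite[Theorem 1.1]{simple} showed that $\nc(G)$ is connected with $\diam(\nc(G))\le5$. He obtained the bound $4$ for the alternating groups ($3$ in even degree), the linear groups, several families of exceptional groups, and the sporadic groups other than the monster $\mathbb M$. He also showed that the diameter is $4$ for the baby monster $\mathbb B$ and for $\PSU(7,2)$, and is $4$ or $5$ for $\mathbb M$. No other simple group was known to have diameter greater than $3$, and \cite[Remark 1.2]{simple} raises the question of whether there are infinitely many. Our main theorem shows that there are, and that with two exceptions they are all unitary.

\begin{thm}
\label{thm:main}
Let $G$ be a non-abelian finite simple group.
\begin{enumerate}
\item If $G$ is not $\mathbb B$, $\mathbb M$, or $\PSU(n,q)$ with $n$ an odd prime, then $\diam(\nc(G))\le3$.
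\item If $G$ is not $\mathbb M$, then $\diam(\nc(G))\le4$.
\item We have $\diam(\nc(G))=4$ whenever $G=\PSU(n,q)$ and
\begin{equation}
\label{eq:hyp}
n\ge7 \text{ is prime and } q\not\equiv0,1 \!\!\pmod n,\quad\text{or}\quad n=5\text{ and } q\equiv4 \!\!\pmod 5.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The bound in (i) is attained by $\PSL(2,q)$ for all odd $q\ge11$ \cite[Theorem 5.1]{simple}, and the bound in (ii) is attained by the groups in (iii). Part (i) also shows that no exceptional group of Lie type has diameter greater than $3$, which was left open in \cite[\S3.3]{simple}.
\end{rem}

\begin{rem}
We do not decide whether $\diam(\nc(\mathbb M))$ is $4$ or $5$. By Theorem~\ref{thm:main} and the proof of \cite[Theorem 3.5]{simple}, two elements of a finite simple group can be at distance $5$ only if they are elements of order $59$ in $\mathbb M$. Nor do we determine which of the unitary groups of odd prime dimension outside \eqref{eq:hyp} have diameter $4$. For each $q$, only finitely many dimensions remain.
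\end{rem}

Most groups are covered by the following result, whose proof uses Bender's theorem on strongly embedded subgroups, but not the classification of finite simple groups. The corresponding bound in \cite[Proposition 1.5 \& Lemma 2.5]{simple} is $5$.

\begin{prop}
\label{prop:even}
Let $x$ and $y$ be non-identity elements of a non-abelian finite simple group $G$, each lying in a proper subgroup of even order. Then their distance in $\nc(G)$ is at most $3$.
\end{prop}

Our lower bound applies to two related graphs. The \emph{non-generating graph} $\nongen$ has vertex set $G\setminus\{1\}$, and its edges are the pairs that fail to generate $G$. The \emph{intersection graph} $\Delta_G$ has the proper nontrivial subgroups of $G$ as its vertices, and its edges are the pairs with nontrivial intersection. For simple $G\not\cong\mathbb M$, these graphs have diameters at most $4$ and $5$, respectively (see \cite[Theorem 1.7]{simple} and \cite[Theorem 1.1]{intgraph}), with equality for $\mathbb B$ and $\PSU(7,2)$. The next theorem partly solves the problem, posed in \cite{intgraph}, of finding the unitary groups with $\diam(\Delta_G)=5$.

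\begin{thm}
\label{thm:nongen}
Let $G=\PSU(n,q)$, with $n$ and $q$ as in \eqref{eq:hyp}. Then $\diam(\nongen)=4$. Moreover, $\diam(\Delta_G)=5$, provided that $\frac{q^n+1}{(q+1)(n,q+1)}$ is not a power of $2n+1$. This proviso holds whenever $q$ or $2n+1$ is not prime.
\end{thm}

We prove Proposition~\ref{prop:even} in \S\ref{sec:prelim}, and deal with all groups that are neither linear nor unitary in \S\ref{sec:alt}. In \S\ref{sec:singer}, we study normalisers of Singer subgroups and carry out the count behind our lower bounds. The proofs of Theorems~\ref{thm:main} and~\ref{thm:nongen} are completed in \S\ref{sec:linuni}.

\section{Preliminaries}
\label{sec:prelim}

From now on, $G$ is a non-abelian finite simple group. Distance and adjacency in $\nc(G)$ are denoted by $d(x,y)$ and $x\sim y$, and $\ev$ is the set of non-identity elements of $G$ that lie in a proper subgroup of even order.

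\subsection{Common neighbours}

Our first lemma records an argument used throughout \cite{nilp,simple}.

\begin{lem}
\label{lem:common}
Let $x,y\in G$ and $K\le G$. Suppose that $\langle x,K\rangle$ and $\langle y,K\rangle$ are proper subgroups of $G$, and that neither $x$ nor $y$ centralises $K$. Then $d(x,y)\le2$.
\end{lem}

\begin{proof}
The proper subgroups $C_K(x)$ and $C_K(y)$ cannot cover $K$, and an element of $K$ outside both is adjacent to $x$ and $y$.
\end{proof}

By a \emph{Bender group} we mean one of the simple groups $\PSL(2,q)$, $\mathrm{Sz}(q)$ and $\PSU(3,q)$ with $q\ge4$ even. In the natural $2$-transitive action of such a group, each involution fixes exactly one point.

\begin{lem}
\label{lem:twopoint}
Let $G$ be a Bender group, or $\PSU(3,q)$ with $q\ge3$, in its natural $2$-transitive action. If each of $x,y\in G\setminus\{1\}$ fixes a point, then $d(x,y)\le2$.
\end{lem}

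\begin{proof}
For distinct points $\alpha$ and $\beta$, the stabiliser $G_{\alpha\beta}$ fixes no third point. Indeed, in $\PSL(2,q)$ and $\mathrm{Sz}(q)$ it has order $q-1$ and is semiregular on the remaining points. In $\PSU(3,q)$, it contains the image of $\mathrm{diag}(\lambda,\lambda^{q-1},\lambda^{-q})$, with $\lambda$ primitive in $\mathbb F_{q^2}$, and the eigenspaces of this matrix are $\alpha$, $\beta$ and a non-degenerate $1$-space.

Thus an element of $G_\alpha$ that centralises $G_{\alpha\beta}$ must fix $\beta$. In particular, $Z(G_\alpha)=1$. If $x$ and $y$ fix a common point $\alpha$, then apply Lemma~\ref{lem:common} with $K=G_\alpha$. Otherwise, apply it with $K=G_{\alpha\beta}$, where $x$ fixes $\alpha$ and $y$ fixes $\beta$.
\end{proof}

\subsection{Subgroups of even order}

As in \cite{herzog,simple}, we exploit the fact that two involutions generate a dihedral, and hence proper, subgroup of $G$. For $x\in G\setminus\{1\}$, let $I(x)$ be the set of all involutions adjacent to $x$.

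\begin{lem}
\label{lem:invol}
If $I(x)$ and $I(y)$ are nonempty, then $d(x,y)\le3$.
\end{lem}

\begin{proof}
If some $a\in I(x)$ and $b\in I(y)$ do not commute, then $x\sim a\sim b\sim y$. Otherwise, the nontrivial subgroups $X:=\langle I(x)\rangle$ and $Y:=\langle I(y)\rangle$ centralise each other. They are therefore proper, and since $G$ is simple, so are their normalisers. Conjugation by $x$ preserves $I(x)$, and so $\langle x,XY\rangle\le N_G(X)$. Likewise, $\langle y,XY\rangle\le N_G(Y)$. As $x$ does not centralise $X$ and $y$ does not centralise $Y$, Lemma~\ref{lem:common} with $K=XY$ gives $d(x,y)\le2$.
\end{proof}

A proper subgroup $M$ of $G$ is \emph{strongly embedded} if $|M|$ is even and $|M\cap M^g|$ is odd for all $g\in G\setminus M$. Bender \cite{bender} proved that a non-abelian finite simple group with such a subgroup is a Bender group. The second paragraph of the next proof is the standard construction of a strongly embedded subgroup from commuting involutions.

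\begin{lem}
\label{lem:bender}
Suppose that $x\in\ev$ and $I(x)=\varnothing$. Then $G$ is a Bender group, and $x$ centralises an involution.
\end{lem}

\begin{proof}
Let $J$ be the set of involutions in $C_G(x)$. Since $I(x)=\varnothing$, each involution $b$ with $\langle x,b\rangle<G$ lies in $J$. As $x\in\ev$, it follows that $J\ne\varnothing$. Moreover, if an involution $b$ commutes with some $a\in J$, then $\langle x,b\rangle\le C_G(a)<G$, and so $b\in J$. Hence $J$ contains a connected component $D$ of the commuting graph on the involutions of $G$.

Let $M:=\{g\in G\mid D^g=D\}$. Then $D\subseteq M$. Also $M<G$, because $M$ normalises the nontrivial subgroup $\langle D\rangle$ of $C_G(x)$. Each Sylow $2$-subgroup $P$ of $M$ meets $D$, and an involution of $Z(P)$ commutes with every involution of $P$. Thus $D$ is the set of all involutions of $M$. If $g\notin M$, then the components $D$ and $D^g$ are disjoint, and so $|M\cap M^g|$ is odd. Therefore $M$ is strongly embedded.
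\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:even}]
By Lemma~\ref{lem:invol}, we may assume that $I(x)=\varnothing$. By Lemma~\ref{lem:bender}, $G$ is a Bender group and $x$ centralises an involution, so $x$ fixes that involution's unique fixed point. If $I(y)=\varnothing$, then $y$ also fixes a point. If not, then $y$ is adjacent to an involution, which fixes a point. In both cases, Lemma~\ref{lem:twopoint} yields $d(x,y)\le3$.
\end{proof}

A non-identity element outside $\ev$ lies in a maximal subgroup of odd order. The following consequence of the classification therefore lists all groups that we still need to consider.

\begin{thm}[{\cite[Theorem 2]{liebecksaxl}}]
\label{thm:oddmax}
If $G$ has a maximal subgroup of odd order, then $G$ is $A_p$ with $p\equiv3\pmod4$ prime, $\PSL(n,q)$ with $n$ prime, $\PSU(n,q)$ with $n$ an odd prime, $\mathrm M_{23}$, $\mathrm{Th}$, $\mathbb B$ or $\mathbb M$.
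\end{thm}

\section{Alternating and sporadic simple groups}
\label{sec:alt}

The following criterion will also be used for linear groups.

\begin{lem}
\label{lem:frob}
Suppose that $G$ is not a Bender group, and that $G$ acts transitively on a set $\Omega$. Let $N<G$ be a Frobenius group with kernel $T$, and assume that:
\begin{enumerate}
\item each non-identity element of $G\setminus\ev$ is conjugate to an element of $T$;
\item for each $\alpha\in\Omega$, the stabiliser $N_\alpha$ is a Frobenius complement of $N$;
\item for each $\alpha\in\Omega$, the group $C_\alpha:=C_{G_\alpha}(N_\alpha)$ is abelian and not normal in $G_\alpha$; and
\item each involution of $G$ lies in $G_\alpha\setminus C_\alpha$ for some $\alpha\in\Omega$.
\end{enumerate}
Then $\diam(\nc(G))\le3$.
\end{lem}

\begin{proof}
Let $x,y\in G\setminus\{1\}$. By Proposition~\ref{prop:even} and (i), we may assume that $x\in T$. Then $x$ is adjacent to every non-identity element of every $N_\alpha$. If $y\in\ev$, then Lemma~\ref{lem:bender} provides an involution $t\sim y$. By (iv), $t$ is adjacent to an element of some $N_\alpha$, and so $d(x,y)\le3$.

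Suppose therefore that $y\in T^g$ for some $g\in G$, and set $P:=N^g$. If $[N_\alpha,P_\alpha]\ne1$ for some $\alpha$, then $x\sim a\sim b\sim y$ for suitable $a\in N_\alpha$ and $b\in P_\alpha$. Otherwise, for each $\alpha$, the abelian group $C_\alpha$ contains $P_\alpha$, and hence lies in $C_{G_\alpha}(P_\alpha)$. By symmetry, $C_\alpha=C_{G_\alpha}(P_\alpha)$. Thus $(C_\alpha)^h=C_{\alpha^h}$ for all $\alpha\in\Omega$ and all $h\in N\cup P$, and hence for all $h\in K:=\langle N,P\rangle$. In particular, $K_\alpha$ normalises $C_\alpha$, so $K<G$ by (iii). Lemma~\ref{lem:common} now gives $d(x,y)\le2$.
\end{proof}

\begin{thm}
\label{thm:altspor}
If $G$ is not $\mathbb B$, $\mathbb M$, or a linear or unitary group of prime dimension, then $\diam(\nc(G))\le3$.
\end{thm}

\begin{proof}
Every element of $\mathrm{Th}$ lies in a maximal subgroup of even order (see the proof of \cite[Theorem 3.5]{simple}). By Proposition~\ref{prop:even} and Theorem~\ref{thm:oddmax}, we may therefore assume that $G$ is $A_p$ with $p\equiv3\pmod4$ and $p\ge7$, or $\mathrm M_{23}$ with $p:=23$, acting naturally on $p$ points. Let $T$ be a Sylow $p$-subgroup of $G$. Then $N:=N_G(T)$ is a Frobenius group of order $pr$, where $r:=(p-1)/2$ is odd, and condition (ii) of Lemma~\ref{lem:frob} holds.

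In $A_p$, each element other than a $p$-cycle lies in an intransitive subgroup of even order. The centraliser of $N_\alpha$ in $S_{p-1}$ is the wreath product of a cyclic group of order $r$ with $S_2$, and its even permutations form the base group. Hence $C_\alpha$ is abelian of order $r^2$. In $\mathrm M_{23}$, each maximal subgroup of odd order is conjugate to $N$, each element of $N\setminus T$ lies in a point stabiliser $\mathrm M_{22}$, and $|C_\alpha|=11$ \cite{atlas}.

In both cases (i) holds, and $C_\alpha$ is a nontrivial abelian subgroup of odd order in the non-abelian simple group $G_\alpha$. Since $p$ is odd, each involution fixes a point. Thus (iii) and (iv) hold.
\end{proof}

\section{Singer subgroups and their normalisers}
\label{sec:singer}

\subsection{Singer subgroups of linear and unitary groups}
\label{subsec:setup}

Let $n$ be an odd prime, let $H$ be $\SL(n,q)$ or $\SU(n,q)$, and suppose that $G=H/Z(H)$. Set $(\varepsilon,F):=(1,\mathbb F_q)$ in the linear case and $(\varepsilon,F):=(-1,\mathbb F_{q^2})$ in the unitary case, and let
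\[
m:=\frac{q^n-\varepsilon}{q-\varepsilon},\qquad \delta:=(n,q-\varepsilon)=|Z(H)|,\qquad k:=m/\delta.
\]
We identify the natural module $V$ with the extension field of $F$ of degree $n$, with unitary form $(v,w)=\mathrm{Tr}_{V/F}(vw^{q^n})$ if $\varepsilon=-1$. A \emph{point} is a one-dimensional subspace of $V$.

The group $H$ contains the subgroup of $V^\times$ of order $m$, acting by multiplication, and the map $\sigma:v\mapsto v^{|F|}$. Let $T$ and $s$ be their images in $G$, and let $N:=T\sd\langle s\rangle$. The following facts are standard; see \cite{hestenes} and \cite[\S4.3]{kl}.
\begin{enumerate}[label={(S\arabic*)}]
\item The group $T$ is cyclic of odd order $k$, which is coprime to $|F|-1$. Hence $N$ is a Frobenius group with kernel $T$ and with $k$ complements, each of order $n$.
\item As $n$ is prime, each $z\in T\setminus\{1\}$ acts irreducibly on $V$, and $C_G(z)=T$. Conversely, each irreducible element of $G$ is conjugate to an element of $T$. A reducible element lies in a subspace stabiliser of even order, so each non-identity element of $G\setminus\ev$ is conjugate to an element of $T$.
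\item The minimal polynomial of $\sigma$ is $X^n-1$. Hence each linear map commuting with $\sigma$ is a polynomial in $\sigma$, and the points fixed by $s$ are linearly independent. The same holds for the points of the dual space fixed by $s$.
\end{enumerate}

\subsection{Pairs of Singer normalisers in unitary groups}

Throughout this subsection, $G=\PSU(n,q)$ and \eqref{eq:hyp} holds.

\begin{thm}
\label{thm:pair}
There exists $g\in G$ such that no proper subgroup of $G$ intersects both $N$ and $N^g$ nontrivially.
\end{thm}

Freedman \cite{intgraph} used a count of a similar kind for $\mathbb B$ and, with a computer, for $\PSU(7,2)$. We arrange ours as an expectation, in the spirit of \cite{liebeckshalev}. For a maximal subgroup $M$ of $G$, let $\nu(M)$ be the number of conjugates of $M$ that intersect $N$ nontrivially. If $g\in G$ is uniformly random, then the expected number of conjugates of $M$ that intersect both $N$ and $N^g$ nontrivially is
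\[
E(M):=\nu(M)^2/|G:M|.
\]
It suffices to show that the sum of $E(M)$ over the conjugacy classes of maximal subgroups is less than $1$. Each reducible maximal subgroup is the stabiliser of a totally singular or non-degenerate $j$-space, with $1\le j\le(n-1)/2$. We write the sum as $\Sigma_1+\Sigma_2+\Sigma_3$, where the terms account for the stabilisers with $j=1$, the stabilisers with $j\ge2$, and the irreducible subgroups, respectively. Note that $k\le m<q^{n-1}$.

\begin{lem}
\label{lem:red}
We have $\Sigma_1\le m/q^{n-1}$. Additionally, $\Sigma_2<1/(2q)$ if $n\ge7$, and $\Sigma_2<1/(7q)$ if $n=5$. If $(n,q)=(7,2)$, then $\Sigma_2<0.194$.
\end{lem}

\begin{proof}
By (S1) and (S2), if $M$ is a subspace stabiliser, then $\nu(M)$ is at most $k$ times the number of $\sigma$-invariant subspaces of the relevant dimension and type. Let $e$ be the order of $q^2$ modulo $n$. As $n\nmid q$, the $F\langle\sigma\rangle$-module $V$ is the direct sum of a trivial module and $(n-1)/e$ pairwise non-isomorphic nontrivial irreducible modules of dimension $e$.

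If $e=1$, then $n\mid q+1$ by \eqref{eq:hyp}, so $\delta=n$. The $n$ eigenspaces of $\sigma$ are then pairwise orthogonal, and all $\sigma$-invariant subspaces are non-degenerate. If $e>1$, then $\delta=1$, and $s$ fixes only the point $\langle1\rangle$, which is non-degenerate as $(1,1)=n\ne0$. In each case, the non-identity elements of $N$ fix no singular point, and fix at most $k\delta=m$ of the $q^{n-1}m$ non-degenerate points between them. This gives the bound on $\Sigma_1$.

Now let $2\le j\le(n-1)/2$. The number of $\sigma$-invariant $j$-spaces is $\binom nj\le(n-1)^j$ if $e=1$, and at most $(n-1)^{\lfloor j/e\rfloor}$ otherwise. Since $n$ divides $q^e-1$ or $q^e+1$, this number is at most $q^j$. The numbers of totally singular and non-degenerate $j$-spaces are, respectively,
\[
\frac{\prod_{i=n-2j+1}^{n}(q^i-(-1)^i)}{\prod_{i=1}^j(q^{2i}-1)}\ge q^{j(2n-3j)}
\quad\text{and}\quad
\frac{|\GU(n,q)|}{|\GU(j,q)|\,|\GU(n-j,q)|}\ge\tfrac49q^{2j(n-j)}.
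\]
Here we used $(q^a-1)/(q^b-1)\ge q^{a-b}$ for $a\ge b$, and $q^{i^2}\le|\GU(i,q)|\le\frac32q^{i^2}$. The second lower bound exceeds the first.

\case{a} $n\ge11$. Each of the $n-3$ classes contributes less than $q^{f(j)}$, where $f(j):=2n-2+2j-j(2n-3j)$. As $f$ is convex,
\[
f(j)\le\max\{f(2),f((n-1)/2)\}=\max\{14-2n,\ (n-1)(9-n)/4\}.
\]
Thus $\Sigma_2<8q^{-5}$ if $n=11$, and $\Sigma_2<(n-3)q^{1-n}$ if $n\ge13$. Both bounds are at most $1/(2q)$.

\case{b} $n\le7$ and $e=1$. Only non-degenerate subspaces contribute. If $n=7$, then $q\ge13$ and $\Sigma_2<\frac94(q^{-4}+q^{-6})<1/(2q)$. If $n=5$, then $q\ge4$, $j=2$ and $\nu(M)\le10k<2q^4$, so that $\Sigma_2<9q^{-4}<1/(7q)$.

\case{c} $n=7$ and $e=3$. There are two invariant $3$-spaces and no invariant $2$-spaces. The totally singular $3$-spaces form the smaller of the two relevant orbits, and so
\[
\Sigma_2\le\frac{(2m)^2}{(q^3+1)(q^5+1)(q^7+1)}<\frac4{q(q+1)^2}<\frac1{2q}.
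\]
For $q=2$, the first of these bounds is $7396/38313<0.194$.
\end{proof}

To estimate $\Sigma_3$, we need some known information about maximal subgroups. As $n$ is prime, Aschbacher's theorem (see \cite[Table 3.5.B]{kl}) shows that an irreducible maximal subgroup $M$ of $G$ is one of the following:
\begin{itemize}
\item a conjugate of $N$;
\item a monomial group, of order $(q+1)^{n-1}n!/\delta$;
\item a subfield group, of index at most $n$ in $\mathrm{PGU}(n,q_0)$, where $q=q_0^r$ for an odd prime $r$;
\item $\SO(n,q)$, with $q$ odd;
\item $n^2\sd\mathrm{Sp}(2,n)$, with $n\mid q+1$; or
\item an almost simple group in the class $\mathcal S$.
\end{itemize}
In the last case, either $|M|<q^{6n}$, or $M$ is an alternating or symmetric group of degree $n+1$ or $n+2$ \cite[Theorem 4.1]{liebeck}. By \cite{hasa}, the number of conjugacy classes of maximal subgroups of $G$ is less than $2n^{5.2}+n\log_2\log_2(q^2)$.

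For $n\le11$, we use \cite[Tables 8.20, 8.21, 8.37, 8.38, 8.72 \& 8.73]{bhr}. The members of $\mathcal S$ occur only for certain primes $q$. They are $\PSL(2,11)$ and $\PSU(4,2)$ if $n=5$; $\PSU(3,3)$, with $q$ odd, if $n=7$; and $\PSL(2,23)$ and $\PSU(5,2)$ if $n=11$. We call each entry in the list above a \emph{type}, counting different values of $q_0$ and non-isomorphic members of $\mathcal S$ separately. For $n\le11$, each type accounts for at most $\delta$ conjugacy classes. Note that there are fewer than $q$ subfield types.

\begin{lem}
\label{lem:irred}
If $n\ge7$ and $(n,q)\ne(7,2)$, then $\Sigma_3<1/(7q)$. If $n=5$, then $\Sigma_3<1/(2q)$. If $(n,q)=(7,2)$, then $\Sigma_3<0.123$.
\end{lem}

\begin{proof}
Let $c:=|C_G(s)|$ and $\gamma:=|s^G\cap M|/|M|$, and let $\omega$ be the number of prime divisors of $k$. The subgroups of $N$ of prime order are the $k$ conjugates of $\langle s\rangle$ and $\omega$ subgroups of $T$. An element $y\in G$ lies in exactly $|C_G(y)|\,|y^G\cap M|/|M|$ conjugates of $M$, and so (S2) gives
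\begin{equation}
\label{eq:nu}
\nu(M)\le k(c\gamma+\omega).
\end{equation}
Since $|H|\ge q^{n^2-1}(1-q^{-2})$, we also have
\[
\frac{\delta k^2}{|G|}=\frac{m^2}{|H|}\le\frac{q^4(1+q^{-n})^2}{(q+1)^3(q-1)}\,q^{-(n-1)^2}<q^{-(n-1)^2}.
\]
Let $\ell$ be the order of $-q$ modulo $n$, so that $q^\ell\ge n-1$. The element $\sigma$ is regular semisimple, and
\[
c\le|C_H(\sigma)|=(q^\ell-(-1)^\ell)^{(n-1)/\ell}\le q^{n-1}\bigl(1+\tfrac1{n-1}\bigr)^{n-1}<3q^{n-1}.
\]
As $\gamma\le1$ and $\omega<q^{n-1}$, it follows that
\begin{equation}
\label{eq:E}
\delta E(M)<(c\gamma+\omega)^2|M|\,q^{-(n-1)^2}<16|M|\,q^{-(n-1)(n-3)}.
\end{equation}

We make two further observations for small $n$. First, by (S1), each prime divisor of $k$ is congruent to $1$ modulo $2n$. Since $11^q>q^6$, this gives $\omega\le q$ when $n\le7$. Second, if $M=\SO(n,q)$, then the elements of $s^G\cap M$ have characteristic polynomial $X^n-1$. These elements are conjugate in the algebraic group $\SO_n$, where their centralisers are maximal tori, so they form at most one $M$-class. Hence $\gamma\le1/n$ for this subgroup, and $\gamma\le(q+1)^{-2}$ if $n=5$.

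\case{a} $n\ge11$. Every irreducible maximal subgroup has order less than $q^{n(n-1)/2}$, and so $\delta E(M)<16q^{-(n-1)(n-6)/2}$. If $n\ge13$, then there are fewer than $n^6q$ classes, and
\[
\Sigma_3<16n^6q^{1-(n-1)(n-6)/2}<1/(7q).
\]
If $n=11$, then there are at most $q+6$ types, and $\Sigma_3<16(q+6)q^{-25}<1/(7q)$.

\case{b} $n=7$. Suppose first that $q\ge3$. For $M=\SO(7,q)$, we have $c\gamma+\omega<q^6/2$ and $|M|<q^{21}$, so this type contributes less than $q^{-3}/4$. Each subfield group has order less than $q^{16}$, and the orders of the remaining types sum to at most
\[
7q^6+5040(q+1)^6+16464+6048<q^{16}.
\]
By \eqref{eq:E}, $\Sigma_3<q^{-3}/4+16q^{-7}<1/(7q)$.

If $q=2$, then only $43\sd7$ and $3^6\sd S_7$ occur. Here $k=43$, $c=63$, $\omega=1$ and $|G|>2.27\cdot10^{14}$. Thus \eqref{eq:nu} gives $\Sigma_3\le(43\cdot64)^2(301+3674160)/|G|<0.123$.

\case{c} $n=5$. Now $\delta=5$ and $c\le(q+1)^4$, so each type contributes less than
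\[
((q+1)^4\gamma+q)^2|M|\,q^{-16}.
\]
If $q=4$, then the types are $N$, the monomial group and $5^2\sd\mathrm{Sp}(2,5)$, of orders $205$, $15000$ and $3000$. Each of $S_5$ and $\mathrm{Sp}(2,5)$ has exactly $25$ elements of order dividing $5$, so $\gamma\le5/24$ for the last two types. Hence $\Sigma_3<(629^2\cdot205+135^2\cdot18000)/4^{16}<1/8$.

Assume therefore that $q\ge9$. The type $\SO(5,q)$ contributes less than $((q+1)^2+q)^2q^{-6}<0.23/q$. The orders of the types that are neither orthogonal nor subfield groups sum to at most
\[
q^4+24(q+1)^4+3000+660+25920<43q^4.
\]
As $((q+1)^4+q)^2<2.33q^8$, these types contribute less than $101q^{-4}<0.14/q$.

Finally, let $M$ have index at most $5$ in $J:=\mathrm{PGU}(5,q_0)$. Then $q_0\equiv4\pmod5$ and $q\ge q_0^3\ge64$. Each element of $s^G\cap M$ lifts to an element $y\in\GU(5,q_0)$ with characteristic polynomial $X^5-a$, where $a^{q_0+1}=1$. After multiplying $y$ by a scalar, there are five choices for $a$, so $s^G\cap M$ meets at most five $J$-classes. The centraliser of $y$ in $\GU(5,q_0)$ has order $(q_0+1)^5$ or $q_0^5+1$, and $y$ is conjugate to $\zeta y$ for each fifth root of unity $\zeta$. The corresponding centraliser in $J$ therefore has order at least $5(q_0^5+1)/(q_0+1)>4q_0^4$. Thus $\gamma<25/(4q_0^4)$, and $(q+1)^4\gamma+q<7(q/q_0)^4$. Since $|M|<q_0^{24}$, this type contributes less than $49q_0^{16}q^{-8}\le49q_0^{-5}/q$. The sum of this bound over all integers $q_0\ge4$ is less than $0.1/q$, and so $\Sigma_3<0.47/q$.
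\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
We apply Lemmas~\ref{lem:red} and~\ref{lem:irred}. If $(n,q)=(7,2)$, then $\Sigma_1+\Sigma_2+\Sigma_3<43/64+0.194+0.123<1$. Otherwise, since $q^{n-1}\ge64$,
\[
1-\Sigma_1\ge\frac{1-q^{1-n}}{q+1}\ge\frac{21}{32q}>\frac1{2q}+\frac1{7q}>\Sigma_2+\Sigma_3.\qedhere
\]
\end{proof}

\section{Linear and unitary groups and the non-generating graph}
\label{sec:linuni}

We keep the notation of \S\ref{subsec:setup} whenever $n$ is an odd prime.

\subsection{Linear groups}

The observation that $N$ meets every point stabiliser nontrivially appears in \cite{intgraph}, where the argument is credited to Cameron.

\begin{thm}
\label{thm:linear}
If $G=\PSL(n,q)$ with $n$ prime, then $\diam(\nc(G))\le3$.
\end{thm}

\begin{proof}
For $n=2$, this is part of \cite[Theorem 5.1]{simple}. Let $n$ be odd. We verify the conditions of Lemma~\ref{lem:frob} for the action of $G$ on points. Condition (i) is part of (S2). A point $\alpha=\langle z\rangle$ is fixed by the map $\sigma_z:v\mapsto z^{1-q}v^q$, which is conjugate to $\sigma$ in $\mathrm{GL}(V)$ and has image in $N\setminus T$. As $T_\alpha=1$, this image generates $N_\alpha$, and (ii) holds.

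Suppose that $h\in H$ has image in $C_\alpha$. Then $\sigma_z^h=\mu\sigma_z$ for a scalar $\mu$, and evaluating at $z$ shows that $\mu=1$. By (S3), $h$ is a polynomial in $\sigma_z$. Hence $C_\alpha$ is abelian, and it stabilises the hyperplane $\mathrm{Im}(\sigma_z-1)$. As $N_\alpha\le C_\alpha$, the hyperplanes stabilised by $C_\alpha$ form a nonempty, linearly independent set of points of the dual space. If $C_\alpha$ were normal in $G_\alpha$, then this set would contain a $G_\alpha$-orbit. There are two such orbits, consisting of the hyperplanes that contain $\alpha$, and the $q^{n-1}>n$ hyperplanes that do not. Neither is linearly independent, and (iii) follows.

Now let $t\in G$ be an involution. As $|Z(H)|$ is odd, $t$ lifts to a unique involution of $H$. Since $n\ge3$, this lift has an eigenspace $W\ne V$ of dimension at least $2$, and $C_G(t)$ stabilises $W$. Suppose that $t\in C_\alpha$ for every point $\alpha$ of $W$. These points are linearly dependent, so by (S3) the corresponding subgroups $N_\alpha$ are not all equal. They therefore generate a subgroup of $C_G(t)$ that intersects $T$ nontrivially. This contradicts the irreducibility in (S2), and so (iv) holds.
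\end{proof}

\subsection{Unitary groups}

\begin{thm}
\label{thm:unitary}
If $G=\PSU(n,q)$ with $n$ an odd prime, then $\diam(\nc(G))\le4$.
\end{thm}

Following \cite[\S5.2]{simple}, we construct paths through conjugates of $s$. The next lemma improves \cite[Lemma 5.6(iii)]{simple} when $n=3$. For $n\ge5$ it is contained in that result, and we include a short proof that needs no computation.

\begin{lem}
\label{lem:conj}
Let $G=\PSU(n,q)$ with $n$ an odd prime, and let $t\in s^G$. Then $d(s,t)\le2$.
\end{lem}

\begin{proof}
Let $\alpha$ and $\beta$ be points fixed by $s$ and $t$, respectively, and let $W:=\alpha+\beta$. By Lemma~\ref{lem:common}, it suffices to find, for some choice of these points, a subgroup $K\le G_\alpha\cap G_\beta$ that is centralised by neither $s$ nor $t$.

\case{a} $n\ge5$. Let $K$ be generated by the images of the unitary transvections whose centres lie in $W^\perp$. These fix $W$ pointwise, and an element centralising $K$ fixes every singular point of $W^\perp$. Since $\dim W^\perp\ge3$, this subspace contains a $2$-space that is non-degenerate or totally singular, and hence contains three linearly dependent singular points. By (S3), neither $s$ nor $t$ centralises $K$.

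\case{b} $n=3$ and $q\not\equiv2\pmod3$. Here $s$ fixes a singular point, namely $\langle1\rangle$ if $3\mid q$, and an eigenspace of $\sigma$ for a primitive cube root of unity if $q\equiv1\pmod3$. Hence $t$ also fixes a singular point, and Lemma~\ref{lem:twopoint} applies.

\case{c} $n=3$ and $q\equiv2\pmod3$. Now $q\ge5$, and each of $s$ and $t$ fixes exactly three points, which are non-degenerate and pairwise orthogonal.

If we can choose $\alpha=\beta$, then let $K:=G_\alpha$. This group contains the perfect group $\SU(2,q)$, acting irreducibly on $\alpha^\perp$. So $K$ preserves no pair of points of $\alpha^\perp$, and hence centralises neither $s$ nor $t$. We may therefore assume that $s$ and $t$ have no common fixed point.

If we can choose $\alpha\perp\beta$, then let $K:=G_\alpha\cap G_\beta$. The fixed points of this diagonal group are exactly $\alpha$, $\beta$ and $W^\perp$. An element of order $3$ that centralises $K$ and fixes one of these points must fix all three. Thus neither $s$ nor $t$ centralises $K$.

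In the remaining case, the point $W^\perp$, being orthogonal to both $\alpha$ and $\beta$, is fixed by neither $s$ nor $t$. Let $h\in H$ be a transvection with centre $W^\perp$ if this point is singular. Otherwise, let $h$ act as $\lambda$ on $W$ and as $\lambda^{-2}$ on $W^\perp$, where $\lambda\in F^\times$ has order $q+1$. In both cases, $W$ is the unique $2$-dimensional eigenspace of $h$. As neither $s$ nor $t$ stabilises $W$, we can take $K$ to be the image of $\langle h\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Let $x,y\in G\setminus\{1\}$. By Proposition~\ref{prop:even} and (S2), we may assume that $x\in T$, so that $x\sim s$. The element $s$ is reducible, and so lies in $\ev$. If $y\in\ev$, then $d(s,y)\le3$ by Proposition~\ref{prop:even}. Otherwise, $y\sim t$ for some $t\in s^G$, and $d(s,y)\le3$ by Lemma~\ref{lem:conj}. Hence $d(x,y)\le4$.
\end{proof}

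\subsection{The non-generating graph and the intersection graph}

\begin{proof}[Proof of Theorem~\ref{thm:nongen}]
Write $q=p^f$ with $p$ prime, and let $\Phi$ be the largest divisor of $p^{2nf}-1$ that is coprime to $p^i-1$ for all $1\le i<2nf$. Then $\Phi$ divides $k$, with equality if $f=1$, and each prime divisor of $\Phi$ is congruent to $1$ modulo $2nf$. Since $n\ge5$ is prime and $(n,q)\ne(5,2)$, \cite[Lemma 2.1]{gm} gives $\Phi>2nf+1$. Thus $\Phi$ has a divisor $r$ that is either a prime greater than $2n+1$, or the square of the prime $2n+1$. We can choose $r$ to be prime if $k$ is not a power of $2n+1$. The congruence above shows that $k$ is not such a power if $f>1$ or $2n+1$ is composite.

Let $x\in T$ have order $r$, and let $L$ be the preimage in $H$ of a proper subgroup of $G$ containing $x$. Then $L$ is irreducible. We apply \cite[Theorem 2.2]{gm} to $\mathrm{GL}(n,q^2)$, with the parameter $e$ of that theorem equal to $n$. As $n$ is odd, it shows that $L$ contains $\SL(V)$, $\SU(V)$ or $\Omega(V)$, or normalises $\mathrm{GL}(n,p^b)$ for a proper divisor $b$ of $2f$, or preserves an extension field structure on $V$. The first possibility does not occur for a proper subgroup of $H$, and the second is excluded because $r$ divides $\Phi$. So $L$ normalises a field of endomorphisms of $V$ of degree $n$ over $F$. Since $(r,n)=1$, this field contains the lifts of $x$, and is generated by them over $F$. Therefore every proper subgroup of $G$ that contains $x$ lies in $N$.

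Choose $g$ as in Theorem~\ref{thm:pair}. In $\nongen$, the neighbours of $x$ lie in $N$ and those of $x^g$ lie in $N^g$. A path of length at most $3$ from $x$ to $x^g$ would therefore yield non-identity elements $a\in N$ and $b\in N^g$ with $\langle a,b\rangle<G$, contrary to the choice of $g$. Hence $\diam(\nongen)\ge4$. As $\nc(G)$ is a spanning subgraph of $\nongen$, Theorem~\ref{thm:unitary} gives equality.

Suppose now that $r$ is prime. Each neighbour of $\langle x\rangle$ in $\Delta_G$ contains $x$, and so lies in $N$. Similarly, each neighbour of $\langle x^g\rangle$ lies in $N^g$. A path of length at most $4$ between these two vertices would yield a proper subgroup that intersects both $N$ and $N^g$ nontrivially. Thus $\diam(\Delta_G)\ge5$, and equality holds by \cite[Theorem 1.1]{intgraph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Theorems~\ref{thm:altspor} and~\ref{thm:linear}. Part (ii) then follows from Theorem~\ref{thm:unitary} and the equality $\diam(\nc(\mathbb B))=4$ from \cite[Theorem 1.1]{simple}. For the groups in (iii), Theorem~\ref{thm:nongen} and (ii) give $4=\diam(\nongen)\le\diam(\nc(G))\le4$.
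\end{proof}

\end{document}
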